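\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\mathrm{NE}_\delta}
\newcommand{\SE}{\mathrm{SE}_\delta}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Detection without Blame in Repeated Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Partners can often tell that someone has cheated without being able to tell who. This paper asks what patient players can then achieve by communicating. In discounted games with finite private monitoring and a mediator, we show that sequential equilibrium payoffs converge to the set that Renault and Tomala found for undiscounted games, provided that this set has an interior and that no undominated, undetectable deviation alters another player's payoff. The conclusion can fail without the second proviso. We also determine which monitoring structures yield a Nash-threat folk theorem for all payoffs: exactly those in which every disobedience is detectable. With three or more players, cheap talk suffices for this result.
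\end{abstract}

\section{Introduction}

Long-run cooperation rests on noisy evidence that is spread across many hands. Members of a team see different parts of a project, and firms in a cartel see only their own sales. By pooling what they know, they may learn that an agreement has been broken. It is much harder to learn who broke it.

The distinction matters once players discount the future. If the evidence points to a culprit, she can be punished by shifting payoffs to the others, and nothing is wasted. If it does not, everyone must be punished, and false alarms can destroy a fixed share of the surplus however patient the players are (Radner, Myerson, and Maskin, 1986). Folk theorems therefore assume that deviators can be told apart, or place other restrictions on the signals. Without discounting, no such assumption is needed: Renault and Tomala (2004) characterize the mediated equilibrium payoffs of every finite game. Our question is this: \emph{can patient players who discount the future achieve what undiscounted players can?}

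\paragraph{Model and Results:} We study repeated games with finitely many players, actions, and private signals. A mediator recommends actions and collects reports, but observes nothing himself. We make no assumption about the rank, support, or correlation of the signals, and players need not observe their payoffs. A deviation is \emph{undetectable} if it leaves the distribution of reports unchanged whatever the mediator recommends. A game has \emph{hidden externalities} if some undetectable deviation, not dominated by another one, changes the payoff of a player other than the deviator. Our results can be summarized as follows.
\begin{quote}
\textit{Without hidden externalities, discounted equilibrium payoffs converge to the Renault--Tomala set whenever that set has an interior. With them, the two can remain far apart. A monitoring structure yields the Nash-threat folk theorem for all payoffs if and only if every disobedience is detectable, and with three or more players no mediator is needed.}
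\end{quote}

The difficulty is to obtain exact incentives. Rewarding a player in proportion to a statistical score deters her from deviating, but a run of luck can earn her more than the relationship is able to pay. Capping the reward does not help if she can tell when she is near the cap. We leave her reward uncapped and have the \emph{other} players cover any excess. This works because her score can be designed so that they cannot forecast it. Whatever they have seen, they regard an excess as so unlikely that it does not disturb their own incentives. Nor can they engineer an excess, because doing so would move their own scores, and the mediator freezes the accounts as soon as two scores have moved.

\paragraph{Related Literature:} Renault and Tomala (2004) extend the two-player undiscounted theory of Lehrer (1992). With discounting, Tomala (2009) characterizes the limit payoffs of a recursive class of mediated equilibria, which can be much smaller than the full set. The closest work that we know is a working paper by Sugaya (2017), which characterizes the discounted limit when players observe their own realized payoffs. That special case of our Proposition~\ref{p:main} is his. Ashkenazi-Golan and Lehrer (2019) obtain efficient payoffs in two-player games with observable payoffs and costly messages.

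The folk theorems with communication of Compte (1998), Kandori and Matsushima (1998), Obara (2009), and McLean, Obara, and Postlewaite (2024) require that deviators be distinguishable or restrict how signals are correlated. Sugaya (2012, 2022) uses rank conditions on individual players' signals instead, and needs less communication than we do. Our condition concerns only the pooled signals, and it is necessary as well as sufficient.

Our notion of detectability, and the use of secret recommendations to test players, come from Rahman (2012). Rahman and Obara (2010) show that exact budget balance requires some ability to attribute deviations. Rahman (2014, n.d.) proves mediated folk theorems by keeping a player ignorant of \emph{her own} score, and shows that individual full rank suffices in the prisoner's dilemma. Hiding a player's score from herself requires a condition beyond detectability. Our main observation, Lemma~\ref{l:score}, is that hiding it from everyone else does not. We also use the delayed release of information of Abreu, Milgrom, and Pearce (1991), the half-space method of Fudenberg and Levine (1994) and Fudenberg, Levine, and Maskin (1994), and the idea of replacing a mediator by shared secrets (Forges, 1990; B\'ar\'any, 1992).

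\section{Model}

\subsection{The Setting}

There are $n\ge2$ players. In each period, player $i$ (``she'') chooses an action from a finite set $A_i$ and then privately observes a signal from a finite set $Y_i$. When the action profile is $a\in A$, the signal profile $y\in Y$ has probability $p(y|a)$. Player $i$'s payoff is $u_i(a)$, which she observes only to the extent that her signal reveals it. We extend $u$ linearly to $\Delta(A)$. Players maximize average payoffs under a common discount factor $\delta<1$.

\paragraph{Deviations:} Suppose that player $i$ is asked to play $a_i$ and to report her signal. A \emph{deviation} chooses an action $b_i$ with probability $\alpha(b_i|a_i)$ and then, after signal $y_i$, chooses a report $m_i\in Y_i$. We record it as the matrix
\[
D_i(a_i,m_i;b_i,y_i)=\alpha(b_i|a_i)\Pr(m_i|a_i,b_i,y_i),
\]
and write $u_k(a,D_i)=\sum_{b_i}\alpha(b_i|a_i)u_k(b_i,a_{-i})$. Regard $p$ as a vector indexed by $X=\prod_i(A_i\times Y_i)$, and let $D_i$ act on player $i$'s coordinate. Then
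\[
(D_ip)(a,m)=\sum_{b_i,y_i}D_i(a_i,m_i;b_i,y_i)\,p(y_i,m_{-i}|b_i,a_{-i})
\]
is the probability of reports $m$ when $a$ is recommended and only $i$ deviates.

A player's deviations form a polytope. They are closed under products: $D_iD_i'$ passes the action chosen by $D_i$ to $D_i'$ as a recommendation, and passes the report of $D_i'$ back to $D_i$ as a signal. Deviations of different players commute. We call $D_i$ \emph{undetectable} if $D_ip=p$, and \emph{disobedient} if $\alpha(a_i|a_i)<1$ for some $a_i$.

\subsection{Solution Concept: Communication Equilibrium}

A mediator (``he'') sends each player a private message before each period and receives a private message after it. Message sets are finite at each date. He commits to a possibly random rule and does not tremble. Let $\NE$ and $\SE$ be the sets of payoffs that arise, for some mediator, in Nash and in sequential equilibrium. Thus $\SE\subseteq\NE$.

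We also consider \emph{cheap talk}. Here there is no mediator. Players exchange simultaneous private messages before and after each stage, and make simultaneous public announcements at the end of each period.

\section{A Negative Result for Hidden Externalities}

Our benchmark is the undiscounted game, in which two constraints limit what can be achieved. First, no player may gain from an undetectable deviation. Let
\[
U_i(\mu)=\max\{u_i(\mu,D_i):D_ip=p\},\qquad P=\{\mu\in\Delta(A):U(\mu)=u(\mu)\}.
\]
Second, players whose deviations look alike must be punished together. For weights $q\in\Delta(\{1,\dots,n\})$, call a family $(D_i)_{i\in\supp q}$ \emph{indistinguishable} if $D_ip$ is the same for all its members. Let
\[
L(\mu,q)=\max_{(D_i)\text{ indistinguishable}}\ \sum_iq_iu_i(\mu,D_i),\qquad \ell(q)=\min_{\mu\in\Delta(A)}L(\mu,q).
\]
When $q$ is the unit vector $e_i$, $\ell(q)$ is player $i$'s correlated minmax payoff. Renault and Tomala (2004) show that the communication equilibrium payoffs of the undiscounted game form the compact convex set
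\[
C=\{v\in u(P):\ q\cdot v\ge\ell(q)\text{ for all }q\}.
\]
Our proofs do not use their theorem. Their set is an upper bound under discounting too, but the bound need not be tight.

\begin{proposition}\label{p:neg}
In every game, $\NE\subseteq C$ for all $\delta$. There is a two-player game in which $C$ has nonempty interior and contains a point at distance at least $1$ from $\NE$ for all $\delta$.
\end{proposition}

The proof is in Appendix~\ref{a:rest}, and the example is simple. One player can harm the other in secret, at a cost to herself. Without discounting, this threat can be reserved for an event of probability zero. With discounting and noisy signals, any threat that a deviation triggers must sometimes be carried out in equilibrium, and then she would quietly decline. The following definition excludes such examples.

\begin{definition}
An undetectable deviation $D_i$ is \emph{harmless} if $u_k(a,D_i)=u_k(a)$ for all $k\ne i$ and all $a$. It is \emph{dominated} if some undetectable $D_i'$ has $u_i(a,D_i')\ge u_i(a,D_i)$ for all $a$, strictly for some $a$. A game has \emph{no hidden externalities} if every undetectable deviation is harmless or dominated.
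\end{definition}

\section{Positive Results without Hidden Externalities}

Three familiar classes of games have no hidden externalities.
\begin{enumerate}[nosep]
\item \textbf{Detectable disobedience}: every disobedient deviation is detectable. Payoffs are then arbitrary. With a public signal this holds for generic $p$ whenever each player has at most $1+|A_{-i}|(k-1)$ actions, where $k$ is the number of signal values. If players have equally many actions, a binary signal is enough.
\item \textbf{Costly secret actions}: every undetectable disobedient deviation is dominated by obedience, as when players can pay to inspect each other in secret.
\item \textbf{Observed payoffs}: each player's realized payoff is a function of her own action and signal. An undetectable deviation preserves the distribution of every other player's signal, so it is harmless.
\end{enumerate}
In all of these games, patient players attain the undiscounted benchmark.

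\begin{proposition}\label{p:main}
Suppose that the game has no hidden externalities. Every compact subset of the interior of $C$ is contained in $\SE$ for all $\delta$ close enough to $1$. Hence, if $C$ has nonempty interior, $\SE$ and $\NE$ both converge to $C$ in the Hausdorff metric as $\delta\to1$.
\end{proposition}

The equilibrium runs in blocks. Within a block, the mediator draws recommendations independently and keeps a secret score for each player. At the end he announces new continuation payoffs. Some such secrecy is needed: if continuation play had to be an equilibrium given the mediator's whole history, efficiency could be out of reach.\footnote{Let two players choose efforts $c_i\in\{0,1\}$, with $u_i=2c_j-c_i$, and let a public signal equal the parity of $c_1+c_2$ with probability $2/3$. Disobedience is detectable, and $(1,1)\in C$. In the recursive class, let $\bar v$ be the supremum of total payoffs, $s$ the expected total effort today, and $\Delta\ge0$ the shortfall of total continuation payoffs from $\bar v$. If either player reverses her recommendation, the signal has the same distribution, with likelihood ratio at most $2$. Adding the two incentive constraints gives $(1-\delta)(2s-2)\le\delta\E\Delta$. So the total payoff is at most $(1-\delta)\min\{s,2-s\}+\delta\bar v$, and $\bar v\le1$. This adapts the argument of Radner, Myerson, and Maskin (1986).}

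The same construction identifies the weakest assumption on monitoring that yields a folk theorem. Say that $(A,Y,p)$ \emph{supports the Nash-threat folk theorem} if, for every $u$ and every stage-game Nash payoff $\underline v$, each point in the interior of $\{v\in u(\Delta(A)):v\ge\underline v\}$ is a sequential equilibrium payoff for all $\delta$ close enough to $1$.

\begin{proposition}\label{p:folk}
Suppose that each player has at least two actions. With a mediator, a monitoring structure supports the Nash-threat folk theorem if and only if every disobedient deviation is detectable. If $n\ge3$, the same equivalence holds with cheap talk in place of the mediator.
\end{proposition}

Appendix~\ref{a:rest} proves Proposition~\ref{p:folk}. The rest of this section proves Proposition~\ref{p:main}, after two preparations.

\paragraph{Choosing Recommendations:} For $x_i=(a_i,y_i)$, let $p[x_i]=p(y_i,\cdot\,|a_i,\cdot\,)$, a vector indexed by $x_{-i}$. We call it a \emph{slice}, and disregard signals whose slice is zero. By merging redundant signals, we may assume that the nonzero slices of each action are pairwise non-proportional (see Appendix~\ref{a:ties}). Call $b_i$ a \emph{copy} of $a_i$ if the two actions have the same nonzero slices. Playing a copy and relabeling the signal is an undetectable deviation.

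Fix $\mu$ with full support. For each $i$, let $H_i$ be an undetectable deviation that attains $U_i(\mu)$. It is undominated, and therefore harmless. Let $\hat\mu$ be the distribution of actions when $a$ is drawn from $\mu$ and every player applies her $H_i$. Its support is a product $B=\prod_iB_i$, and $H_i$ plays only actions in $B_i$. Write $H=H_1\cdots H_n$. For every deviation $D_i$,
\begin{equation}\label{e:H}
u_i(\hat\mu,D_i)=u_i(\mu,H_iD_i)\qquad\text{and}\qquad HD_ip=H_iD_ip.
\end{equation}
The first identity holds because the other $H_j$ are harmless, and the second because they commute with $D_i$ and fix $p$. In particular, $u(\hat\mu)=U(\mu)$.

For any vector $f$, $Hf$ depends only on the entries of $f$ in $B\times Y$. So if the vectors $D_ip$, $i\in\supp q$, agree on $B\times Y$, then the family $(H_iD_i)$ is indistinguishable, and
\begin{equation}\label{e:L}
\sum_iq_iu_i(\hat\mu,D_i)\le L(\mu,q).
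\end{equation}
Likewise, if $D_ip=p$ on $B\times Y$, then $H_iD_i$ is undetectable, so $u_i(\hat\mu,D_i)\le u_i(\hat\mu)$. Appendix~\ref{a:ties} shows that ties in this last inequality can be made trivial.

\begin{lemma}\label{l:ties}
The $H_i$ can be chosen with the following property. If $D_ip=p$ on $B\times Y$ and $u_i(\hat\mu,D_i)\ge u_i(\hat\mu)$, then at each $a_i\in B_i$ the deviation $D_i$ plays only copies of $a_i$, and it reports truthfully whenever it plays $a_i$ itself.
\end{lemma}

\paragraph{Scores:} Choose the $H_i$ as in Lemma~\ref{l:ties}, and let the mediator recommend according to $\hat\mu$. His record of a period is the profile $x=(a,m)\in X$ of recommendations and reports. Its distribution is $\pi(x)=\hat\mu(a)p(x)$ under obedience, and $\pi^{D_i}(x)=\hat\mu(a)(D_ip)(x)$ under $D_i$. We write $\E_{D_i}$ for expectation under $\pi^{D_i}$. Player $i$'s \emph{score} is the vector
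\[
s_i(x)=\mathbf e_x-\sum_{x_i'}\pi(x_i'|x_{-i})\,\mathbf e_{(x_i',x_{-i})}\in\R^X,
\]
where the $\mathbf e_x$ are unit vectors, and $\pi(\cdot|x_{-i})=0$ if $x_{-i}$ has probability zero. In the maximum norm, $\|s_i\|\le1$. Under obedience,
\begin{equation}\label{e:hidden}
\E[s_i\mid x_{-i}]=0,
\end{equation}
so the other players cannot forecast $i$'s score even by pooling their information.

A \emph{plan} at $a_i\in B_i$ consists of an action $b_i$ and a map from signals to reports. A plan is \emph{essential} if $b_i$ is not a copy of $a_i$, or if $b_i=a_i$ and some signal is misreported.

\begin{lemma}\label{l:score}
The scores have three properties.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\E_{D_i}s_i=0$, then $D_ip=p$ on $B\times Y$.
\item There is $\kappa>0$ such that $\|\E_{D_i}s_j\|\le\kappa\|\E_{D_i}s_i\|$ for all $i$, $j$, and $D_i$.
\item There are $\gamma>0$ and rewards $r_i=\xi_i\cdot s_i$, with $\xi_i\in\R^X$, such that, conditional on any recommendation $a_i\in B_i$, every essential plan lowers the expectation of $u_i+r_i$ by at least $\gamma$ relative to truthful obedience.
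\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypothesis says that $\pi^{D_i}(x)=\pi(x_i|x_{-i})\pi^{D_i}(x_{-i})$ for all $x$. Hence $D_ip=gp$ on $B\times Y$, for some function $g$ of $x_{-i}$ alone. The idea is to apply the deviation twice. Let $D=D_iH_i$. It plays only actions in $B_i$, and $Dp=D_ip$. Since $D$ acts only on $i$'s coordinate, on $B\times Y$ we have
\[
D^2p=D(gp)=g\,Dp=g^2p.
\]
For each $a\in B$, all three of $p(a,\cdot)$, $(Dp)(a,\cdot)$, and $(D^2p)(a,\cdot)$ are probability distributions. Therefore
\[
\sum_m p(m|a)\bigl(g(a_{-i},m_{-i})-1\bigr)^2=1-2+1=0,
\]
and $gp=p$ on $B\times Y$.

(b) The nonnegative multiples of the vectors $\pi^{D_i}-\pi$ form a polyhedral, hence closed, cone. By (a) and \eqref{e:hidden}, the linear map $\nu\mapsto\sum_x\nu(x)s_i(x)$ vanishes on this cone only at zero. So its norm is bounded away from zero on the unit vectors of the cone. The corresponding map for $s_j$ is bounded above there, which gives (b).

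(c) For an essential plan $e$, let $D^e$ use $e$ at its recommendation and obey otherwise. There are finitely many plans, so it suffices to solve the system
\[
u_i(\hat\mu,D^e)+\xi_i\cdot\E_{D^e}s_i<u_i(\hat\mu)\quad\text{for all essential }e.
\]
If it has no solution, then by the theorem of the alternative some convex combination $D$ of the $D^e$ satisfies $\E_Ds_i=0$ and $u_i(\hat\mu,D)\ge u_i(\hat\mu)$. This contradicts (a) and Lemma~\ref{l:ties}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
In a \emph{contract} of length $T$, the mediator draws $T$ recommendation profiles independently from some $\hat\mu$ of the form above, collects reports after each period, and finally assigns a transfer vector $Z$. The transfer takes finitely many values. It may depend on his records and on his private randomization. The contract is \emph{incentive compatible} if, for all $\delta$ near $1$, truthful obedience maximizes $\E[\sum_{t\le T}\delta^{t-1}u_i+Z_i]$ for each $i$ when the others obey. Its \emph{value} is $G=u(\hat\mu)+\E Z/T$, computed under obedience.

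We show that for every $\lambda\in\R^n$ of Euclidean length one and every $\eta>0$, there is an incentive compatible contract with
\begin{equation}\label{e:goal}
\lambda\cdot Z\le0\ \text{ always},\qquad\lambda\cdot G\ge\max_{v\in C}\lambda\cdot v-\eta.
\end{equation}
We then chain such contracts into an equilibrium. Suppose first that $\lambda$ has at least two nonzero coordinates.

\subparagraph{Target and Fallback:} We choose a full-support $\mu$, a target $w\in\R^n$, and fallback transfers $z:X\to\R^n$ such that
\begin{align}
&\lambda\cdot z(x)\le0\ \text{ for all }x,\qquad \lambda\cdot w\le\lambda\cdot u(\hat\mu),\label{e:f1}\\
&u_i(\hat\mu,D_i)+\E_{D_i}z_i\le w_i\ \text{ for all }i\text{ and }D_i,\label{e:f2}\\
&\lambda\cdot w\ge\max_{v\in C}\lambda\cdot v-\eta/2.\label{e:f3}
\end{align}

If some $\lambda_k>0$, take $\mu$ close to a maximizer of $\lambda\cdot u$ on $P$, and let $w=u(\hat\mu)=U(\mu)$. Since $U$ is continuous and equals $u$ on $P$, \eqref{e:f3} holds. Let $z$ be a constant vector, negative enough for \eqref{e:f2}, and then lower $z_k$ until \eqref{e:f1} holds.

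Otherwise $\lambda$ is a negative multiple of some weight vector $q$. Take $\mu$ with $L(\mu,q)$ close to $\ell(q)$, and define
\[
w_i(z)=\max_{D_i}\bigl\{u_i(\hat\mu,D_i)+\E_{D_i}z_i\bigr\}.
\]
Consider minimizing $q\cdot w(z)$ subject to $q\cdot z(x)=0$ for all $x$. This is the linear programming dual of maximizing $\sum_iq_iu_i(\hat\mu,D_i)$ subject to $\pi^{D_i}$ being equal across $i\in\supp q$. By \eqref{e:L}, the minimum is at most $L(\mu,q)$. Let $z$ attain it, and put $w=w(z)$. Then \eqref{e:f2} and \eqref{e:f3} hold. Evaluating the maximand at obedience gives $q\cdot w\ge q\cdot u(\hat\mu)$, so \eqref{e:f1} holds as well.

\subparagraph{Transfers:} Let $x^t$ be the record of period $t$. Put $S_i(t)=\sum_{k\le t}s_i(x^k)$ and $\theta=T^{2/3}$. Player $i$ is \emph{flagged} from the first period in which $\|S_i(t)\|>\theta$. Let $\tau$ be the first period in which at least two players are flagged, with $\tau=T$ if there is none. Players are told neither the flags nor $\tau$.

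Let $\Lambda=4\kappa+3$. Say that $j$ \emph{overflows} if $\|S_j(\tau)\|>\Lambda\theta$, and let $F_i$ be the event that some player \emph{other than} $i$ overflows. Define
\[
Z_i=\sum_{t\le\tau}\bigl[r_i(x^t)+w_i-u_i(\hat\mu)\bigr]+\sum_{t>\tau}z_i(x^t)-\lambda_iM\bigl(\theta+T\mathbf 1_{F_i}\bigr),
\]
where $M$ is a constant that does not depend on $T$.

\subparagraph{Budget:} Let $R=\sum_i\|\xi_i\|_1$. By \eqref{e:f1},
\[
\lambda\cdot Z\le R\max_j\|S_j(\tau)\|-M\theta-MT\sum_i\lambda_i^2\mathbf 1_{F_i}.
\]
If nobody overflows, the first term is at most $R\Lambda\theta$. If $j$ overflows, that term is at most $RT$, and $F_i$ occurs for every $i\ne j$. Since $\sum_{i\ne j}\lambda_i^2>0$ for every $j$, a large enough $M$ gives $\lambda\cdot Z\le0$ for all records and all $T$.

\subparagraph{Beliefs:} Fix a player $i$, and suppose that the others obey. Let $h$ be a positive-probability history of $i$ in which she has been obedient and truthful before period $t_0$, and has just received her period-$t_0$ recommendation. Put $\varepsilon_T=4n|X|\exp(-T^{1/3}/8)$. We claim that
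\begin{align}
\Pr(\tau<T\mid h)&\le\varepsilon_T&&\text{if she continues to obey},\label{e:b1}\\
\Pr(F_i\mid h)&\le\varepsilon_T&&\text{whatever she does}.\label{e:b2}
\end{align}

Under obedience, fix $j\ne i$ and condition on the entire sequence $(x^t_{-j})_{t\le T}$, which determines $h$. The vectors $s_j(x^t)$ are then independent, and have mean zero by \eqref{e:hidden}. Apply the maximal Azuma--Hoeffding inequality to each coordinate. It shows that, given $h$, the probability that any $j\ne i$ is ever flagged is at most $\varepsilon_T/2$. This proves \eqref{e:b1}.

Now fix any pure continuation strategy. Let $D^k$ be the deviation that it prescribes in period $k$, given $i$'s history before that period. Given the full history through period $k-1\ge t_0$, the record $x^k$ has distribution $\pi^{D^k}$. By the preceding paragraph and the same inequality, the following both hold with probability at least $1-\varepsilon_T$, given $h$:
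\begin{enumerate}[label=(\roman*),nosep]
\item $\|S_j(t)\|\le\theta$ for all $j\ne i$ and $t<t_0$;
\item $\bigl\|S_j(t)-S_j(t_0)-\sum_{t_0<k\le t}\E_{D^k}s_j\bigr\|\le\theta$ for all $j$, including $i$, and all $t>t_0$.
\end{enumerate}
Suppose that they hold and that some $j\ne i$ overflows. Scores move by at most $1\le\theta$ in a period. So (i) gives $\|S_j(t)\|\le2\theta$ for $t\le t_0$, and hence $\tau>t_0$. Moreover, $j$ was already flagged in period $\tau-1$. By the definition of $\tau$, player $i$ was not. Thus $\|S_i(t_0)\|\le\theta$ and $\|S_i(\tau)\|\le2\theta$, and (ii) gives
\[
\Bigl\|\sum_{t_0<k\le\tau}\E_{D^k}s_i\Bigr\|\le4\theta.
\]
Apply Lemma~\ref{l:score}(b) to the average of these $D^k$. The corresponding sum for $s_j$ has norm at most $4\kappa\theta$. Using (ii) again,
\[
\|S_j(\tau)\|\le2\theta+\theta+4\kappa\theta=\Lambda\theta,
\]
a contradiction. This proves \eqref{e:b2}.

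\subparagraph{Incentives:} At any $\delta$, player $i$ has no reason to play a copy $b_i\ne a_i$ of her recommendation. She could play $a_i$, relabel her signal, and continue as before. This preserves the joint distribution of her information and the mediator's records. It does not lower her expected stage payoff, because undetectable deviations from $\hat\mu$ are unprofitable. So we need only consider pure strategies in which each plan is either truthfully obedient or essential.

Set $\delta=1$ for the moment. Let $g_t$ be her stage payoff in period $t$ plus the period-$t$ summand of $Z_i$. The event $\{t\le\tau\}$ is determined before period $t$. Given the full history before that period, the expectation of $g_t$ is at most $w_i$. On $\{t\le\tau\}$ this follows from Lemma~\ref{l:score}(c), with equality under obedience. On $\{t>\tau\}$ it follows from \eqref{e:f2}.

Let $h$ be a history at which her strategy first uses an essential plan, in period $t_0$. Conditional on $h$, we compare the strategy with obedience. The constants below do not depend on $T$, $h$, or the strategy.
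\begin{itemize}[nosep]
\item Before $t_0$, the two give the same expected payoff.
\item In period $t_0$, the plan loses at least $\gamma$ on $\{t_0\le\tau\}$. By \eqref{e:b1}, its expected loss is at least $\gamma-O(\varepsilon_T)$.
\item After $t_0$, the strategy earns at most $(T-t_0)w_i$. By \eqref{e:b1}, obedience earns at least $(T-t_0)w_i-O(T\varepsilon_T)$.
\item By \eqref{e:b2}, the expectation of the term in $\mathbf 1_{F_i}$ differs by at most $MT\varepsilon_T$.
\end{itemize}
The total loss is at least $\gamma-O(T\varepsilon_T)$, which is positive for large $T$. Hence every such strategy that uses an essential plan with positive probability is strictly worse than obedience. For fixed $T$ there are finitely many pure strategies, so this remains true for $\delta$ near $1$.

The same estimates, with $t_0=1$, give $G=w+O(\theta/T+\varepsilon_T)$. With \eqref{e:f3}, this proves \eqref{e:goal} for large $T$.

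\subparagraph{Coordinate Directions:} Let $\lambda=\pm e_i$. One period now suffices. Choose a full-support $\nu\in\Delta(A_{-i})$ such that $\max_{a_i}u_i(a_i,\nu)$ is within $\eta/2$ of $\max_au_i(a)$ if $\lambda=e_i$, and within $\eta/2$ of $\ell(e_i)$ if $\lambda=-e_i$. Let $a_i^*$ be a best reply to $\nu$. Let $\mu=\mu_i\times\nu$, where $\mu_i$ plays $a_i^*$ with probability $1-\epsilon$ and is uniform otherwise.

For each $j$, let $H_j$ attain $U_j(\mu)$. Take Lagrange multipliers for the constraints $D_jp=p$ and divide them by $\mu(a)$. This gives $\phi_j:X\to\R$ such that $H_j$ maximizes
\begin{equation}\label{e:lag}
u_j(\mu,D_j)+\sum_{a,m}\mu(a)\,(D_jp)(a,m)\,\phi_j(a,m)
\end{equation}
over all deviations. For player $i$, both programs separate across recommendations, and the conditional distribution of $a_{-i}$ is always $\nu$. So $H_i$ and $\phi_i$ can be chosen independently of $\epsilon$. At $a_i^*$, the deviation $H_i$ earns at least as much as obedience, so it is a myopic best reply, and we may reset $\phi_i$ to zero there. At her other recommendations, add a constant to $\phi_i$ so that $\lambda_i\phi_i\le0$.

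The mediator draws $a$ from $\mu$ and carries out each $H_j$ on the player's behalf. He recommends the action that $H_j$ selects, passes her report through $H_j$ to obtain $m_j$, and pays $Z=\phi(a,m)$. By \eqref{e:H}, a player who deviates by $D_j$ earns the value of \eqref{e:lag} at $H_jD_j$. So obedience is optimal. Also $G_i=u_i(a_i^*,\nu)+O(\epsilon)$, and \eqref{e:goal} holds for small $\epsilon$.

\subparagraph{Chaining Contracts:} Let $K$ be a compact subset of the interior of $C$. We may take it to be convex. Choose $\zeta>0$ so that the closed Euclidean $\zeta$-neighborhood $W$ of $K$ also lies in the interior of $C$. By \eqref{e:goal}, each $\lambda$ has a contract such that
\[
\lambda\cdot(Tw+Z-TG)<0\quad\text{for all }w\in W\text{ and all values of }Z.
\]
The inequality persists for nearby $\lambda$. By compactness, finitely many contracts serve all $\lambda$, with the left side at most some $-\beta<0$.

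Write $w\in W$ as $k+\rho\lambda$, where $k\in K$, $0\le\rho\le\zeta$, and $\lambda$ has length one. Use the contract for $\lambda$, and define the next promise $w'$ by
\begin{equation}\label{e:next}
\delta^Tw'=w+(1-\delta)\Bigl[Z-\E Z-\sum_{t\le T}\delta^{t-1}u(\hat\mu)\Bigr].
\end{equation}
Uniformly in $w$, we have $w'=w+(1-\delta)(Tw+Z-TG)+O((1-\delta)^2)$. If $\rho\ge\zeta/2$, the squared distance from $w'$ to $k$ is at most $\rho^2-\zeta\beta(1-\delta)+O((1-\delta)^2)$. If $\rho<\zeta/2$, the distance is at most $\zeta/2+O(1-\delta)$. So $w'\in W$ for all $\delta$ near $1$.

At the start of each block, the mediator tells everyone the current promise and runs its contract. By \eqref{e:next}, obedience delivers the promise. A player's payoff from the block and the next promise is a positive affine function of her objective in the contract. So no deviation within one block is profitable. Since promises are bounded, no deviation at all is profitable.

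\subparagraph{Off-Path Play:} Since $p=\prod_{j\ne i}H_j\,p$, any signal that player $i$ can observe after an action of her own can also occur when the others play some profile in $B_{-i}$. Every such profile is recommended with positive probability, given $a_i$. So each of her histories within a block is consistent with the others having obeyed throughout that block.

After her own deviations, let her play optimally for the rest of the contract against obedient opponents. Strategies then depend only on the current promise and the history within the block. Perturb them by uniform trembles, and take a subsequence along which beliefs converge at the countably many information sets. In the limit, each player believes that the others have obeyed in the current block, and events in earlier blocks are irrelevant given the promise. The assessment is consistent and sequentially rational, so $W\subseteq\SE$.

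Finally, a convex body is the closure of its interior. Together with Proposition~\ref{p:neg}, this gives the Hausdorff convergence.
\end{proof}

\section{Discussion}

Assigning blame plays two roles in repeated games. It lets players be punished without wasting surplus, and it lets one player be punished without having to punish another. Our results show that patience and communication make the first role unnecessary. The second remains, and the inequalities $q\cdot v\ge\ell(q)$ measure it exactly. For example, in a game without hidden externalities, these inequalities are slack at any payoff that strictly dominates a static equilibrium.

Some questions remain open. We do not characterize the limit when there are hidden externalities, where Proposition~\ref{p:neg} shows that a different formula is needed, or when $C$ has empty interior. Our cheap-talk result reaches only Nash threats, and it needs a third player so that secrets can be split between two witnesses. Finally, we give no bound on how patient players must be, and rewards based on rare tests may require a great deal of patience.

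\appendix

\section{Redundant Signals and Ties}\label{a:ties}

Suppose that two nonzero slices $p[a_i,y_i]$ and $p[a_i,y_i']$ are proportional. Given that one of these signals occurs, which one occurs is decided by a coin that is independent of everything else. Merge the two signals, and call the new structure $p'$.

Merging and splitting are deviations $M_i$ and $N_i$ that leave actions unchanged, with $p'=M_ip$ and $p=N_ip'$. Consider the maps $D_i\mapsto M_iD_iN_i$ and $D_i\mapsto N_iD_iM_i$, leaving other players' deviations unchanged. They carry deviations between the two games and preserve actions, undetectability, and indistinguishability. So $C$ and our hypotheses are unaffected. A sequential equilibrium of the merged game is one of the original game, with the coin ignored. After finitely many mergers, the nonzero slices of every action are pairwise non-proportional.

\begin{proof}[Proof of Lemma~\ref{l:ties}]
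For $k=1,2$, let $\Phi_k(a_i)=\sum_{y_i}\|p[a_i,y_i]\|_2^k$. Among the undetectable deviations that attain $U_i(\mu)$, keep those that maximize the expected $\Phi_1$ of the action played under $\mu$. Among these, let $H_i$ maximize the expected $\Phi_2$.

Let $D_i$ be as in the lemma, with action probabilities $\alpha$. By \eqref{e:H}, $H_iD_i$ is undetectable and attains $U_i(\mu)$. Apply $\prod_{j\ne i}H_j$ to the equality $D_ip=p$ on $B\times Y$. This extends the equality to all $a_{-i}$, so for each $a_i\in B_i$ and each $m_i$,
\begin{equation}\label{e:slice}
p[a_i,m_i]=\sum_{b_i,y_i}D_i(a_i,m_i;b_i,y_i)\,p[b_i,y_i].
\end{equation}
The triangle inequality gives $\Phi_1(a_i)\le\sum_{b_i}\alpha(b_i|a_i)\Phi_1(b_i)$. By the choice of $H_i$, equality holds for every $a_i\in B_i$. Hence each nonzero term in \eqref{e:slice} is a multiple of $p[a_i,m_i]$.

The nonzero slices of each action are pairwise non-proportional. So when $\alpha(b_i|a_i)>0$, each nonzero slice of $b_i$ is sent to exactly one report, and distinct slices are sent to distinct reports. Let $f(b_i,m_i)$ be the slice sent to $m_i$, or zero if there is none. Then \eqref{e:slice} reads
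\[
p[a_i,m_i]=\sum_{b_i}\alpha(b_i|a_i)f(b_i,m_i).
\]
Convexity gives $\Phi_2(a_i)\le\sum_{b_i}\alpha(b_i|a_i)\Phi_2(b_i)$, and again the choice of $H_i$ forces equality. By strict convexity, $f(b_i,m_i)=p[a_i,m_i]$ for all $m_i$ whenever $\alpha(b_i|a_i)>0$. Thus $b_i$ is a copy of $a_i$, and if $b_i=a_i$ the report is truthful.
\end{proof}

\section{Remaining Proofs}\label{a:rest}

\begin{proof}[Proof of Proposition~\ref{p:neg}]
The upper bound is the argument of Renault and Tomala (2004), which we repeat for discounted payoffs. By the revelation principle for Nash equilibrium (Forges, 1986; Myerson, 1986), any $v\in\NE$ is the payoff of an equilibrium in which the mediator recommends actions, and players obey and report truthfully. Let $\mu$ be the discounted average distribution of recommendations, so that $v=u(\mu)$.

If player $i$ applies $D_i$ independently in every period, the distribution of the mediator's records depends only on $D_ip$. If $D_i$ is undetectable, she earns $u_i(\mu,D_i)$. Hence $\mu\in P$. Next, by the minimax theorem, each $q$ has an indistinguishable family with $\sum_iq_iu_i(a,D_i)\ge\ell(q)$ for all $a$. Its members all induce the same discounted average $\mu'$ of recommendations. So $q\cdot v\ge\sum_iq_iu_i(\mu',D_i)\ge\ell(q)$.

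For the example, each of two players chooses an effort $c_i\in\{0,1\}$, and player $2$ also chooses sabotage $s\in\{0,1\}$. Payoffs are
\[
u_1=2c_2-c_1-s,\qquad u_2=2c_1-c_2-s.
\]
Both players observe two independent bits, the $i$th of which equals $c_i$ with probability $3/4$. Sabotage does not affect the signals. An undetectable deviation cannot change effort, but it can omit sabotage. So $P$ consists of the distributions with $s=0$.

When $c_1=c_2=0$ and $s=1$ are recommended, no deviation gives player $1$ more than $-1$ or player $2$ more than $0$. Hence $\ell(q)\le-q_1$, and $C$ contains every $v\in u(P)$ with $v_1\ge-1$ and $v_2\ge0$. In particular, $C$ has nonempty interior and contains $(-1,2)$.

In a discounted equilibrium, $\mu\in P$ implies that sabotage is never recommended on the equilibrium path. Let player $1$ always shirk and report truthfully. The public signal has full support, so every finite record that she induces has positive probability in equilibrium. She is therefore never sabotaged, and $v_1\ge0$.
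\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:folk}]
We prove necessity, then sufficiency with a mediator, then sufficiency with cheap talk.

\subparagraph{Necessity:} Suppose that an undetectable $D_i$ disobeys the recommendation $a_i^*$. Using $D_i$ at $a_i^*$ and obeying elsewhere is also undetectable. Fix any $a_j^*$ for $j\ne i$. For each player $j$, let $c_j=\mathbf 1\{a_j=a_j^*\}$ and
\[
u_j=2\sum_{k\ne j}c_k-c_j.
\]
The deviation is strictly profitable whenever $a_i^*$ is recommended, so $c_i=0$ under every $\mu\in P$. The linear map $c\mapsto u$ has eigenvalues $2n-3$ and $-3$, so it is invertible. The stage game has Nash payoff $0$. The image of $c=(\frac12,\dots,\frac12)$ is strictly positive and interior to the feasible set, but lies outside $u(P)$. By Proposition~\ref{p:neg}, it is never an equilibrium payoff. This covers cheap talk too, because the revelation principle applies to any communication system.

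\subparagraph{Sufficiency with a Mediator:} If every disobedient deviation is detectable, there are no hidden externalities and $P=\Delta(A)$. Since $\underline v\in\NE\subseteq C$, every feasible $v\ge\underline v$ satisfies $q\cdot v\ge\ell(q)$ and belongs to $C$. Proposition~\ref{p:main} applies.

\subparagraph{Sufficiency with Cheap Talk:} Let $W$ be a closed ball in the interior of $\{v\in u(\Delta(A)):v\ge\underline v\}$. We may now take every $H_i$ to be truthful obedience, so that $\hat\mu=\mu$.

If $\lambda$ has a positive coordinate, use the contract from the proof of Proposition~\ref{p:main}. Because $\lambda\cdot u$ is maximized at a pure profile, $\mu$ can be taken to be a product of full-support mixed actions with rational probabilities. The transfer is a deterministic function of the records. If $\lambda\le0$, play the stage-game equilibrium for one period with $Z=0$; its value satisfies $\lambda\cdot\underline v>\max_{w\in W}\lambda\cdot w$. The chaining argument then gives finitely many contracts that keep promises in $W$. It remains to run these contracts without a mediator.

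Let $Q\ge\max_i|Y_i|$ be a common denominator of the probabilities used in the contracts with full-support recommendations. Call players $i+1$ and $i+2$ (mod $n$) the \emph{witnesses} of $i$. Each period of such a contract runs as follows.
\begin{enumerate}[nosep]
\item Each witness privately sends $i$ a uniform element of $\mathbb Z_Q$. Their sum determines $i$'s recommendation, through a map that carries the uniform distribution to $\mu_i$.
\item After seeing her signal, $i$ encodes her report as an element of $\mathbb Z_Q$, using a fixed surjection $\mathbb Z_Q\to Y_i$ for decoding. She splits this element uniformly at random into two summands and sends one to each witness.
\end{enumerate}
At the end of the block, all players simultaneously announce every number that they sent or received. If all senders and recipients agree, the announcements determine the records, and hence the next promise through \eqref{e:next}. Otherwise the stage-game equilibrium is played forever. All other messages are ignored.

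Each number is announced by two players, so a unilateral lie yields $\underline v$ forever. Every promise in $W$ is strictly better for every player. Truthful announcements are therefore optimal after every history.

A number that a player sends as a witness is added to an independent uniform number that she does not see. So she neither affects nor learns the recommendation. A number that she receives as a witness is uniform and independent of the report it encodes. Of her own pairs of numbers, only the sums matter. Her decision problem within a block is thus the mediated contract together with irrelevant private randomization, and the prescribed behavior is optimal.

Every private message has positive probability, so within a block she never sees evidence of another player's deviation. Off-path play and beliefs are completed as in the proof of Proposition~\ref{p:main}.
\end{proof}

\end{document}
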